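\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{condition}{Condition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dt}{\Delta\tau}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{Sharp Convergence Conditions for Piecewise Constant Policy Timestepping with Limited Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Piecewise constant policy timestepping for Hamilton-Jacobi-Bellman (HJB) equations can use a separate mesh for each control. Reisinger and Forsyth proved that, with limited but non-monotone interpolation between the meshes and a fixed switching cost $c>0$, the method converges to the solution of a switching system. We determine when it converges to the HJB solution as the mesh size $h$, the timestep $\dt$ and the cost $c\ge0$ vanish together. Convergence for all equations and all limited interpolants holds if and only if $h=o(c+\dt)$. For uniformly parabolic equations and stable second order interpolants, the necessary and sufficient condition is $h=o(c+\sqrt{\dt})$. For a given uniformly parabolic equation and high order interpolation, it suffices that $\dt/h^2$ exceeds a constant, and no cost is needed. In contrast, without diffusion and cost, every monotone $C^1$ cubic interpolant can produce a wrong limit on uniform meshes when $\dt=O(h)$.
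\end{abstract}

\section{Introduction}

We study numerical methods for the HJB equation
\begin{equation}\label{hjb}
V_\tau-\sup_{q\in Q}L_qV=0\quad\text{in }\R^d\times(0,T],\qquad V(\cdot,0)=\G,
\end{equation}
where $\tau$ is backwards time and
\[
L_qV=\tr\big(\sigma_q\sigma_q^TD^2V\big)+\mu_q^TDV-r_qV+f_q .
\]
The diffusion may be degenerate, and solutions are understood in the viscosity sense.

Piecewise constant policy timestepping (PCPT) replaces $Q$ by finitely many controls, advances one linear equation per control over a timestep $\dt$, and takes the pointwise maximum. The error caused by freezing the control is estimated in \cite{krylov99,jpr}. Reisinger and Forsyth \cite{rf} give each control its own mesh of size $h$, so that the solutions have to be interpolated in every step. Monotone interpolation fits the framework of \cite{bs}, but is at most second order accurate. The main theorem of \cite[Section 4]{rf} admits any \emph{limited} interpolation, meaning that the result lies between the neighbouring nodal values, provided a cost $c>0$ is charged for switching. This cost stays fixed as $h,\dt\to0$. The limit solves a switching system, and $V$ is recovered in a second limit $c\to0$, by \cite{bj}. The same approach is extended to problems with jumps and nonlinear expectations in \cite{drz}.

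Without a cost, the convergence results known to us treat non-monotone interpolation as a small perturbation of a monotone scheme. Semi-Lagrangian schemes with monotonicity preserving cubics are proposed in \cite{dj}. Warin \cite{warin} proves that semi-Lagrangian schemes with limited interpolation converge if $h=o(\dt)$, and Basti and Camilli \cite{bc} obtain the same condition for a CWENO scheme for first order equations. Filtered schemes \cite{bpr} instead modify the method to keep each step close to a monotone one.

\subsection{Objectives}

The theorem of \cite{rf} does not say how $c$ may be coupled to $h$ and $\dt$, and the condition $h=o(\dt)$ excludes the usual choice $\dt\sim h$. In particular, PCPT with $c=0$ and the cubic interpolant of Fritsch and Carlson \cite{fc} performs well in \cite[Section 5.1]{rf}, where it is noted that the theory does not cover this case. We let all parameters tend to zero together, allow $c=0$, and prove the following.

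\begin{itemize}
\item PCPT with any limited interpolation converges to $V$ if $h=o(c+\dt)$ (Theorem \ref{thm:deg}). This combines the mechanisms of \cite{rf} and \cite{warin}.
\item For uniformly parabolic equations and stable second order interpolation, $h=o(c+\sqrt{\dt})$ suffices. For high order interpolation it also suffices that $h\le\delta_0\sqrt{\dt}$ with a constant $\delta_0$ (Theorem \ref{thm:par}). Apart from the truncation of the domain, this covers the experiment in \cite{rf} just mentioned, for timesteps in this range.
\item For $c=0$, every monotone $C^1$ cubic interpolant gives a wrong limit in an example without diffusion if $\dt=O(h)$, and in a uniformly parabolic example if $\dt/h^2$ is small (Theorem \ref{thm:fc}).
\item The conditions $h=o(c+\dt)$ and $h=o(c+\sqrt{\dt})$ are necessary for the respective classes, over the whole range of $c$ and for interpolants of arbitrarily high order (Theorem \ref{thm:nec}).
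\end{itemize}

In the second result, one interpolation may differ from a monotone one by an amount of order $h$, which can be far larger than $\dt$. We therefore use a different argument. We show that the gap between a smooth supersolution and the numerical solution satisfies a Harnack inequality on the scale $\sqrt{\dt}$, which the scheme reproduces in every step. The gap then varies by only a small fraction of its size across an interpolation stencil, and interpolation cannot close it.

\subsection{Outline}

Section \ref{sec:scheme} defines the scheme. Sections \ref{sec:deg} and \ref{sec:par} prove convergence for degenerate and for uniformly parabolic equations. Section \ref{sec:ex} contains the counterexamples, and Section \ref{sec:concl} our conclusions. A discrete H\"older estimate is proved in the appendix.

\subsection{Preliminaries}

We work on the whole space, which is the setting of the comparison principle invoked in \cite{rf}. Balls $B(x,s)$ are closed. A maximum, minimum or oscillation of a mesh function over a ball is taken over the nodes in that ball. The space $C_b^\infty$ consists of the smooth functions which are bounded together with each derivative.

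\begin{assumption}[Data]\label{ass}
The set $Q$ is compact. The functions $\sigma_q,\mu_q,r_q,f_q$ are continuous in $q$, and bounded and Lipschitz in $(x,\tau)$ uniformly in $q$. The function $\G$ is bounded and Lipschitz.
\end{assumption}

This assumption is in force throughout. As in \cite{bj}, it asks that $\sigma_q$ itself be Lipschitz.

\begin{remark}[Comparison principle and smooth supersolutions]\label{rem:known}
We use two known facts. First, (\ref{hjb}) has a unique bounded continuous viscosity solution $V$, and every bounded lower semi-continuous supersolution $v$ with $v(\cdot,0)\ge\G$ satisfies $v\ge V$; see \cite{bj}. Second, Krylov's method of shaking the coefficients \cite{krylov00,bj} gives, for each $\eps>0$, a function $\phi_0\in C_b^\infty(\R^d\times[0,T])$ with $|\phi_0-V|\le\eps$ and $\partial_\tau\phi_0\ge L_q\phi_0$ for all $q$.
\end{remark}

Add $2\eps\exp((1+\sup|r_q|)\tau)$ to $\phi_0$. We see that for each $\eta>0$ there are $\eps>0$ and $\phi\in C_b^\infty$ with
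\begin{equation}\label{phi}
\phi\le V+\eta,\qquad \phi(\cdot,0)\ge\G+\eps,\qquad \phi_\tau-L_q\phi\ge\eps\quad\text{for all }q\in Q.
\end{equation}

\section{Piecewise constant policy timestepping}\label{sec:scheme}

We consider a sequence of discretizations, labelled by $h\to0$, along which $\dt\to0$ and $0\le c\to0$. Each has controls $q_1,\dots,q_J\in Q$, where $J$ may depend on $h$ and $\max_{q\in Q}\min_j|q-q_j|\to0$. To $q_j$ belongs a locally finite mesh $\Omega_j\subset\R^d$ which has a node within distance $h$ of every point. With $\tau^n=n\dt\le T$ and $u_j^0=\G$, the scheme of \cite{rf} reads, on $\Omega_j$,
\begin{equation}\label{scheme}
\begin{aligned}
u_j^{n+\frac12}&=\max\Big[u_j^n,\ \max_{k\ne j}\big(I_ku_k^n-c\big)\Big],\\
u_j^{n+1}-\dt\,L_j^hu_j^{n+1}&=u_j^{n+\frac12}.
\end{aligned}
\end{equation}
Here $I_k$ interpolates data given on $\Omega_k$. It may be nonlinear and may depend on $h$, $j$ and $n$. The dependence of $L_j^h$ on time is suppressed. We say that the scheme \emph{converges} if, for every ball $B$,
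\[
\max_{j,n}\ \max_{x\in\Omega_j\cap B}|u_j^n(x)-V(x,\tau^n)|\to0\qquad\text{as }h\to0 .
\]
In the conditions below, $K\ge1$ is independent of $h,j,k,n$. All $o(1)$ terms are uniform in $j,k,n$ and $x$.

\begin{condition}[Limited interpolation]\label{c:lim}
For every mesh function $v$ on $\Omega_k$,
\[
\min_{B(x,Kh)}v\ \le\ I_kv(x)\ \le\ \max_{B(x,Kh)}v .
\]
\end{condition}

\begin{condition}[Positive coefficients]\label{c:mon}
We have $L_j^hv=A_jv-r_j^hv+f_j^h$, where
\[
A_jv(x)=\sum_{y\in\Omega_j}a_j(x,y)\big(v(y)-v(x)\big),\qquad a_j\ge0,\qquad\sup_x\sum_ya_j(x,y)<\infty .
\]
\end{condition}

\begin{condition}[Consistency]\label{c:con}
For every $\phi\in C_b^\infty(\R^d\times[0,T])$, $L_j^h\phi-L_{q_j}\phi=o(1)$.
\end{condition}

\begin{remark}[Maximum principle and stability]
Taking $\phi=0$ and $\phi=1$ shows that $f_j^h$ and $r_j^h$ are uniformly bounded for small $h$. Then $P_j=1+\dt\,r_j^h-\dt\,A_j$ is uniformly strictly diagonally dominant. Hence a bounded $v$ is non-negative if at each node either $v\ge0$ or $P_jv\ge0$. The inverse $R_j=P_j^{-1}$ exists on bounded functions, preserves order, and satisfies $R_j1=1+O(\dt)$. The first line of (\ref{scheme}) does not increase $\max_j\|u_j\|_\infty$, so the $u_j^n$ are bounded independently of $h$.
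\end{remark}

\section{Convergence for degenerate equations}\label{sec:deg}

The lower bound needs no relation between $h$, $\dt$ and $c$. Let $\underline u(x,\tau)$ be the lower limit of $u_j^n(y)$ as $h\to0$ and $(y,\tau^n)\to(x,\tau)$, with $j$ arbitrary.

\begin{lemma}[Lower bound]\label{lem:low}
Under Conditions \ref{c:lim}--\ref{c:con}, $\underline u\ge V$.
\end{lemma}

\begin{proof}
Fix $q\in Q$ and choose $j(h)$ with $q_{j(h)}\to q$. Let $v\ge\underline u$ be the lower limit formed with the components $u_{j(h)}$ alone. We first show that $v=\underline u$.

Let $m<v(x_0,\tau_0)$. Then $u_{j(h)}\ge m$ in a fixed neighbourhood of $(x_0,\tau_0)$ for small $h$. Choose $\psi\in C_b^\infty(\R^d)$ with $\psi\le m=\psi(x_0)$ which lies below all the $u_k^n$ outside a sufficiently small ball around $x_0$. By Condition \ref{c:lim}, $u_k^{n+1/2}\ge\psi-c$ for all $k$ and all $\tau^n$ near $\tau_0$. Hence
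\[
u_k^{n+1}-\psi=R_k\big(u_k^{n+\frac12}-\psi+\dt\,L_k^h\psi\big)\ge-C(c+\dt).
\]
If $\tau_0=0$, the level $n=0$ is covered by $u_k^0=\G$ and $\G(x_0)\ge v(x_0,0)$. Thus $\underline u(x_0,\tau_0)\ge m$, and so $v=\underline u$.

Since $u_j^{n+1/2}\ge u_j^n$, we have $(u_j^{n+1}-u_j^n)/\dt\ge L_j^hu_j^{n+1}$. For $j=j(h)$, this says that $u_j$ is a bounded supersolution of a monotone scheme consistent with $v_\tau=L_qv$. By the argument of \cite{bs}, $v$ is a viscosity supersolution of this linear equation. As $q$ was arbitrary, $\underline u$ is a supersolution of the equation in (\ref{hjb}). Finally, if $\psi\in C_b^\infty(\R^d)$ and $\psi\le\G$, then $u_j^n\ge\psi-C_\psi\tau^n$ by the same discrete inequality. Therefore $\underline u(\cdot,0)\ge\G$, and Remark \ref{rem:known} applies.
\end{proof}

To prove convergence, it now suffices to find for each $\eta>0$ a function $\phi$ as in (\ref{phi}) such that $u_j^n\le\phi^n:=\phi(\cdot,\tau^n)$ for small $h$. Put
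\[
w_j^n=\phi^n-u_j^n,\qquad w_j^{n+\frac12}=\phi^n-u_j^{n+\frac12},\qquad e_j^n=\frac{\phi^{n+1}-\phi^n}{\dt}-L_j^h\phi^{n+1}.
\]
By (\ref{scheme}) and Condition \ref{c:con}, for small $h$,
\begin{equation}\label{gap}
w_j^{n+1}=R_j\big(w_j^{n+\frac12}+\dt\,e_j^n\big),\qquad e_j^n=(\phi_\tau-L_{q_j}\phi)(\cdot,\tau^n)+o(1)\ge\eps/2 .
\end{equation}

\begin{theorem}\label{thm:deg}
Under Conditions \ref{c:lim}--\ref{c:con}, the scheme (\ref{scheme}) converges if $h=o(c+\dt)$.
\end{theorem}

\begin{proof}
We have $w_k^0\ge0$. If $w_k^n\ge0$ for all $k$, then $I_ku_k^n\le\phi^n+Kh\|D\phi\|_\infty$ by Condition \ref{c:lim}. For small $h$, the hypothesis gives $Kh\|D\phi\|_\infty\le c+\eps\dt/2$. So $w_j^{n+1/2}\ge-\eps\dt/2$, and $w_j^{n+1}\ge0$ by (\ref{gap}).
\end{proof}

\section{Convergence for uniformly parabolic equations}\label{sec:par}

We first state the additional conditions. The meshes need not be uniform or related to each other.

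\begin{condition}[Uniform ellipticity]\label{c:ell}
The eigenvalues of $\sigma_q\sigma_q^T$ lie in $[K^{-1},K]$. Moreover $a_j(x,y)=0$ for $|x-y|>Kh$, and $\sum_ya_j(x,y)\le Kh^{-2}$. Any $x,y\in\Omega_j$ with $|x-y|\le3h$ are joined by nodes $x=x_0,\dots,x_m=y$ with $m\le K$ and $a_j(x_i,x_{i+1})\ge K^{-1}h^{-2}$.
\end{condition}

\begin{condition}[Stable second order interpolation]\label{c:two}
For every mesh function $v$ and every affine function $\pi$,
\begin{equation}\label{two}
|I_kv(x)-\pi(x)|\le K\max_{B(x,Kh)}|v-\pi| .
\end{equation}
\end{condition}

A limiter reduces the order of accuracy where a partial derivative vanishes. To allow for this, we set
\[
\Sigma_\gamma\phi(x)=\sum_{i\,:\,|\partial_i\phi(x)|\le\gamma}|D\partial_i\phi(x)| .
\]

\begin{condition}[Stable high order interpolation]\label{c:high}
For every mesh function $v$, every $\gamma>0$ and every $\phi\in C_b^\infty(\R^d)$,
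\begin{equation}\label{high}
|I_kv(x)-\phi(x)|\le K\max_{B(x,Kh)}|v-\phi|+Kh^2\,\Sigma_\gamma\phi(x)+Ch^3\qquad\text{for }h\le1/C,
\end{equation}
where $C$ depends only on $\gamma$ and on bounds for $D\phi$, $D^2\phi$ and $D^3\phi$.
\end{condition}

\begin{remark}[Admissible interpolants]\label{rem:interp}
Let $d=1$. Where $|\phi'(x)|\le\gamma$, (\ref{high}) follows from (\ref{two}) applied to the tangent, after enlarging $K$. Conditions \ref{c:lim}, \ref{c:two} and \ref{c:high} hold in the following cases.

(i) A local linear rule with bounded weights, exact for quadratics, whose result is clipped to the interval between the two adjacent nodal values. This is a Lipschitz function of the data, and clipping does not increase the error for a locally monotone function.

(ii) The monotone cubics of \cite{fc,fb} on a uniform mesh with spacing comparable to $h$. If $\max|v-\pi|\ge\theta h|\pi'|$, with $\theta$ small and fixed, then (\ref{two}) follows from Condition \ref{c:lim}. Otherwise the nearby secant slopes are almost equal and no limiter acts. On such data the interpolant is Lipschitz, exact for affine functions and third order accurate. The same alternative, with $\phi$ in place of $\pi$, gives (\ref{high}) where $|\phi'(x)|>\gamma$.

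Applying the inequalities in one direction after another covers tensor products of these rules.
\end{remark}

Write $\ell=\sqrt{\dt}$. Unless stated otherwise, constants in this section depend only on $d$ and $K$. How small $h$ must be may also depend on the data, on the sequence of discretizations and on $\phi$.

Let $b=\sum_ya_j(x,y)(y-x)$ and $M=\frac12\sum_ya_j(x,y)(y-x)(y-x)^T$. By Condition \ref{c:ell} and Taylor's formula,
\begin{equation}\label{taylor}
A_j\psi(x)=\tr\big(MD^2\psi(x)\big)+b^TD\psi(x)+O\Big(h\sup_{|y-x|\le Kh}|D^3\psi(y)|\Big).
\end{equation}
Condition \ref{c:con}, applied to $\cos(\xi^Tx)$ and $\sin(\xi^Tx)$, then shows that $M=\sigma_{q_j}\sigma_{q_j}^T+o(1)$ and $b=\mu_{q_j}+o(1)$. The next three lemmas concern the linear step. They assume Conditions \ref{c:mon}--\ref{c:ell} and that $h$ is small.

\begin{lemma}[H\"older estimate]\label{lem:holder}
There are $\alpha,C>0$ such that, for $x_0\in\R^d$, $h\le s\le\ell$ and every $v$ on $\Omega_j$,
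\[
\osc_{B(x_0,s)}v\le C(s/\ell)^\alpha\max_{B(x_0,\ell)}\big(|v|+\dt|A_jv|\big).
\]
\end{lemma}

\begin{proof}
The proof is given in Appendix \ref{app}.
\end{proof}

\begin{lemma}[Spreading of positivity]\label{lem:spread}
For each $\rho\in(0,1]$ there are $C_\rho$ and $\delta_\rho\in(0,\rho]$ with the following property. If $h\le\delta_\rho\ell$, $F\ge0$ is bounded and $W=R_jF$, then for every $y\in\R^d$
\[
\min_{B(y,\rho\ell)}W+\min_{B(y,\rho\ell)}F\le C_\rho\min_{B(y,2\ell)}W .
\]
\end{lemma}

\begin{proof}
Let $z=(x-y)/\ell$ and $\psi(x)=\exp(-\lambda\sqrt{1+|z|^2})$. By (\ref{taylor}), for $h\le\ell$,
\[
\dt\,A_j\psi\ge\Big(\frac{\lambda^2|z|^2}{2K(1+|z|^2)}-C\lambda-C_\lambda\frac h\ell-o(1)\Big)\psi .
\]
Choose first $\lambda$ large and then $\delta_\rho$ small, depending on $\rho$. Then $P_j\psi\le0$ outside $B(y,\rho\ell)$, and $P_j\psi\le C'_\rho$ inside. Since $\psi\le1$, the maximum principle gives both $W\ge\psi\min_{B(y,\rho\ell)}W$ and $C'_\rho W\ge\psi\min_{B(y,\rho\ell)}F$. Finally, $\psi\ge e^{-3\lambda}$ on $B(y,2\ell)$.
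\end{proof}

For a bounded mesh function $v$ with positive infimum, define the Harnack ratio
\[
H(v)=\sup\{v(y)/v(x)\ :\ x,y\text{ nodes},\ |x-y|\le\ell\}<\infty .
\]
The implicit step reduces this ratio whenever it is large.

\begin{lemma}[Contraction of the Harnack ratio]\label{lem:contr}
There are $C_0\ge1$, $C$ and $\delta_1>0$ such that, if $h\le\delta_1\ell$, $F$ is bounded with positive infimum and $W=R_jF$, then
\[
H(W)\le C_0+\tfrac16H(F),\qquad \osc_{B(x,s)}W\le C(s/\ell)^\alpha H(F)\,W(x)
\]
for all $x\in\Omega_j$ and $h\le s\le\ell$.
\end{lemma}

\begin{proof}
Let $x,y,z$ be nodes with $|x-y|\le\ell$ and $|y-z|\le\ell$. On $B(z,\ell)$ we have $W\ge W(z)/H(W)$ and $F\ge F(z)/H(F)$. Lemma \ref{lem:spread} with centre $z$ and $\rho=1$ therefore gives
\[
W(z)+F(z)\le C\big(H(W)+H(F)\big)W(x).
\]
Since $\dt|A_jW|\le2W+F$, Lemma \ref{lem:holder} yields
\begin{equation}\label{oscW}
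\osc_{B(y,s)}W\le C(s/\ell)^\alpha\big(H(W)+H(F)\big)W(x).
\end{equation}
Fix $\rho\le1$ with $C\rho^\alpha\le1/7$, and take $s=\rho\ell$. By (\ref{oscW}) and Lemma \ref{lem:spread},
\[
W(y)\le\min_{B(y,\rho\ell)}W+\osc_{B(y,\rho\ell)}W\le\Big(C_\rho+\tfrac17\big(H(W)+H(F)\big)\Big)W(x).
\]
Divide by $W(x)$, take the supremum and use that $H(W)$ is finite. This proves the first claim. The second follows from it, from $H(F)\ge1$ and from (\ref{oscW}) with $y=x$.
\end{proof}

To absorb the term $\Sigma_\gamma$ in (\ref{high}), we make the supersolution more strict where a limiter may act.

\begin{lemma}[Improved supersolution]\label{lem:phi}
Under Condition \ref{c:ell}, the function $\phi$ in (\ref{phi}) can be chosen so that, for some $\gamma>0$,
\[
\phi_\tau-L_q\phi\ge\eps+\frac{\Sigma_\gamma\phi}{16dK}\qquad\text{for all }q\in Q.
\]
\end{lemma}

\begin{proof}
Let $\psi$ satisfy (\ref{phi}) with $\eta/2$ and $2\eps$ in place of $\eta$ and $\eps$. For $\nu\in(0,1)$, choose a smooth odd function $\chi$ of compact support with $\chi(t)=t$ on $[-1,1]$, $|\chi|\le2$ and $-\nu\le\chi'\le1$. Let $X$ be a primitive of $\chi$. For $\beta>0$ put
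\[
\xi_i=D\partial_i\psi,\qquad m_i=\frac1{8d\sqrt{|\xi_i|^2+\eps^2}},\qquad \phi=\psi-\beta^2\sum_{i=1}^dm_i\,X(\partial_i\psi/\beta).
\]
For fixed $\nu$ and $\beta\to0$, both $\phi-\psi$ and $\phi_\tau-\psi_\tau$ are $O(\beta)$, and
\[
|D\phi-D\psi|\le\beta/4+O(\beta^2),\qquad D^2\phi=D^2\psi-\sum_im_i\,\chi'(\partial_i\psi/\beta)\,\xi_i\xi_i^T+O(\beta).
\]
The $i$-th entry of $\xi_l$ is the $l$-th entry of $\xi_i$, so $|D\partial_i\phi|\le2|\xi_i|+O(\beta)$. Moreover,
\[
\phi_\tau-L_q\phi\ge2\eps+\sum_im_i\,\chi'(\partial_i\psi/\beta)\,|\sigma_q^T\xi_i|^2-O(\beta).
\]
Let $\gamma=\beta/2$, with $\beta$ small. If $|\partial_i\phi|\le\gamma$, then $|\partial_i\psi|\le\beta$ and $\chi'=1$, so the $i$-th term is at least $(|\xi_i|-\eps)/(8dK)$. Each other term is at least $-\nu K\|\xi_i\|_\infty$. The claim follows on taking first $\nu$ and then $\beta$ small.
\end{proof}

\begin{theorem}\label{thm:par}
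Let Conditions \ref{c:lim}--\ref{c:ell} hold. There is $\delta_0>0$, depending only on $d$ and $K$, such that the scheme (\ref{scheme}) converges in each of the following cases:
\begin{itemize}
\item[(a)] Condition \ref{c:two} holds and $h=o(c+\sqrt{\dt})$;
\item[(b)] Condition \ref{c:high} holds and $h\le\delta_0\sqrt{\dt}$.
\end{itemize}
In both cases $c=0$ is allowed.
\end{theorem}

\begin{proof}
In case (a), the members of the sequence with $c\ge\ell$ are covered by Theorem \ref{thm:deg}, so we may assume $h=o(\ell)$. Thus $h\le\delta_0\ell$ for small $h$ in both cases.

Take $\phi$ from Lemma \ref{lem:phi}. We claim that, for small $h$, every $m\in\R$ and every $x\in\Omega_j$,
\begin{equation}\label{star}
|I_kv(x)-\phi^n(x)+m|\le K\max_{B(x,Kh)}|v-\phi^n+m|+\tfrac14\dt\,e_j^n(x).
\end{equation}
In case (a), apply (\ref{two}) to the tangent plane of $\phi^n-m$ at $x$. The remainder is $O(h^2)=o(\dt)$, while $e_j^n\ge\eps/2$. In case (b), apply (\ref{high}) to $\phi^n-m$. We have $h^3=o(\dt)$ and $e_j^n\ge\eps/2+\Sigma_\gamma\phi^n/(16dK)$, so (\ref{star}) holds if $64dK^2\delta_0^2\le1$.

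Let $S=2C_0$. We prove by induction that, for all $k$ and all $x\in\Omega_k$,
\begin{equation}\label{ind}
\inf w_k^n>0,\qquad H(w_k^n)\le S,\qquad \osc_{B(x,(K+3)h)}w_k^n\le\frac{w_k^n(x)}{4K}.
\end{equation}
For $n=0$ this holds when $h$ is small, because $\phi^0-\G$ is Lipschitz and at least $\eps$.

Assume (\ref{ind}) at level $n$, fix $j$, and put $F=w_j^{n+1/2}+\dt\,e_j^n$. For $x\in\Omega_j$, let $x_k$ be a nearest node of $\Omega_k$, so that $x_j=x$. Use (\ref{star}) with $v=u_k^n$ and $m=w_k^n(x_k)$. The third part of (\ref{ind}) gives
\[
\big|\phi^n(x)-I_ku_k^n(x)-w_k^n(x_k)\big|\le\tfrac14\big(w_k^n(x_k)+\dt\,e_j^n(x)\big).
\]
By the first line of (\ref{scheme}), it follows that
\begin{equation}\label{FZ}
\tfrac34Z\le F\le\tfrac54Z,\qquad\text{where}\quad Z(x)=\min_k\big(w_k^n(x_k)+c\,\mathbf 1_{k\ne j}\big)+\dt\,e_j^n(x).
\end{equation}
In particular, $F$ has a positive infimum.

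Next let $x,y\in\Omega_j$ with $|x-y|\le\ell$. As $|x_k-y_k|\le\ell+2h$, there is a node $z\in\Omega_k$ with $|z-x_k|\le\ell$ and $|z-y_k|\le4h$. By (\ref{ind}),
\[
w_k^n(y_k)\le\tfrac54w_k^n(z)\le\tfrac54S\,w_k^n(x_k).
\]
Also $e_j^n(y)\le\frac54e_j^n(x)$ for small $h$, by (\ref{gap}), since $\phi_\tau-L_q\phi$ is Lipschitz uniformly in $q$ and at least $\eps$. Hence $H(Z)\le\frac54S$, and $H(F)\le3S$ by (\ref{FZ}).

Now $w_j^{n+1}=R_jF$ has a positive infimum, and Lemma \ref{lem:contr} gives
\[
H(w_j^{n+1})\le C_0+S/2=S,\qquad \osc_{B(x,(K+3)h)}w_j^{n+1}\le3CS\big((K+3)\delta_0\big)^\alpha\,w_j^{n+1}(x).
\]
For $\delta_0$ small in terms of $d$ and $K$, this is (\ref{ind}) at level $n+1$. Thus $u_j^n\le\phi^n\le V+\eta$ for all $j,n$ and small $h$. Together with Lemma \ref{lem:low}, this proves the theorem.
\end{proof}

\begin{remark}[High order versus linear interpolation]
For $c=0$, linear interpolation adds a numerical diffusion of size $h^2/\dt$; see \cite[Section 4]{rf}. It is therefore inconsistent in general when $\dt$ is a fixed multiple of $h^2$. By Theorem \ref{thm:par}(b), limited cubic interpolation converges in this regime once the multiple is large enough.
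\end{remark}

\section{Counterexamples}\label{sec:ex}

All examples have $d=1$.

\subsection{Monotone cubic interpolation without switching cost}

We call an interpolant a \emph{limited $C^1$ cubic} if it is continuously differentiable, matches the data, and on each cell is a cubic with values between the two nodal values. The slopes at the nodes may be chosen by any rule. This includes the interpolants of \cite{fc,fb}.

\begin{theorem}\label{thm:fc}
Let $Q=\{1,2,3\}$ and $L_jV=\sigma_j^2V_{xx}$, with constants $\sigma_j\ge0$ and $\sigma=\max_j\sigma_j$. Let $\G\in C_b^\infty(\R)$ be negative on $(-\infty,0)$ and zero on $[0,\infty)$. Use the meshes $\Omega_j=h(\Z+j/3)$, central differences, $c=0$ and any limited $C^1$ cubic. There is an absolute constant $s>0$ such that, if $\sigma^2\dt\le10^{-3}h^2$, then
\begin{equation}\label{front}
0\le-u_j^n(x)\le2\|\G\|_\infty\,2^{-sn-x/h}.
\end{equation}
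Consequently, the scheme does not converge if
\begin{itemize}
\item[(a)] $\sigma=0$ and $\dt=O(h)$, or
\item[(b)] $\sigma>0$ and $\sigma^2\dt\le10^{-3}h^2$.
\end{itemize}
\end{theorem}

\begin{proof}
Both steps of (\ref{scheme}) preserve the inequality $u\le0$. For $g\ge0$ on $\Omega_j$, put
\[
m_j(g)=\sum_{x\in\Omega_j}2^{x/h}g(x).
\]
Initially, $m_j(-u_j^0)\le2\|\G\|_\infty$.

Given $j$, choose $k$ with $\Omega_j=\Omega_k+2h/3$, and let $g=-I_ku_k^n$. The Hermite formula gives, for $x\in\Omega_k$,
\[
g\big(x+\tfrac23h\big)=\tfrac7{27}g(x)+\tfrac{20}{27}g(x+h)+\tfrac{2h}{27}\big(g'(x)-2g'(x+h)\big).
\]
Multiply by $2^{x/h}$ and sum over $\Omega_k$. If $m_k(g)<\infty$, the sums converge absolutely, since a limited cubic satisfies $h|g'(x)|\le C(g(x)+g(x+h))$. The terms containing slopes telescope to zero, whatever the slopes are. Hence
\begin{equation}\label{moment}
m_j(g)=\lambda\,m_k(g),\qquad\lambda=\tfrac{17}{27}\,2^{2/3},\qquad\lambda^3=1-\tfrac{31}{19683}<0.9985 .
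\end{equation}
Since $0\le-u_j^{n+1/2}\le g$ on $\Omega_j$, we get $m_j(-u_j^{n+1/2})\le\lambda\,m_k(-u_k^n)$.

Let $\nu=\sigma_j^2\dt/h^2\le10^{-3}$ and $Ev=v(\cdot+h)+v(\cdot-h)$. Then $R_j=\sum_{i\ge0}\nu^i(1+2\nu)^{-i-1}E^i$, and $E$ multiplies $m_j$ by $5/2$. So the implicit step multiplies $m_j$ by $(1-\nu/2)^{-1}\le1/0.9995$. As $0.9995^3>0.9985$, we have $\lambda/0.9995=2^{-s}$ with $s>0$. Thus $\max_jm_j(-u_j^n)\le2\|\G\|_\infty2^{-sn}$, which implies (\ref{front}).

In case (a), let $\dt\le K_0h$. By (\ref{front}), the numerical solution tends to zero for $-s\tau/K_0<x<0$, where $V=\G<0$. In case (b), $h/\dt\to\infty$, so it tends to zero at every point with $\tau>0$. But $V$ is continuous and $V(\cdot,0)=\G\not\equiv0$.
\end{proof}

\begin{remark}[Semi-Lagrangian schemes]
The identity (\ref{moment}) also applies to the scheme $u^{n+1}(x)=Iu^n(x+\dt)$ for $V_\tau=V_x$, with $\dt=2h/3$. It gives $0\le-u^n(x)\le2\|\G\|_\infty\lambda^n2^{-(x+\tau^n)/h}$, so the edge of the plateau travels too fast. Hence the condition $h=o(\dt)$ of \cite{warin} cannot be dropped for any limited $C^1$ cubic, even for linear advection.
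\end{remark}

\subsection{Necessity of the conditions for every switching cost}

By a \emph{clipped rule of order $p$} we mean an interpolant as in Remark \ref{rem:interp}(i) whose linear part is exact for polynomials of degree less than $p$. Limiting a high order rule in this way is the construction suggested in \cite[Section 4]{rf}. For $p\ge3$, it satisfies Conditions \ref{c:lim}, \ref{c:two} and \ref{c:high}.

\begin{theorem}\label{thm:nec}
Let $p\ge3$ and let a sequence $(h,\dt,c)\to0$ be given.
\begin{itemize}
\item[(a)] If $h/(c+\dt)\not\to0$, there are an equation and a scheme satisfying Conditions \ref{c:lim}--\ref{c:con}, with $J=2$ and a clipped rule of order $p$, such that the scheme does not converge.
\item[(b)] If $h/(c+\sqrt{\dt})\not\to0$, there is such an example which also satisfies Condition \ref{c:ell}.
\end{itemize}
\end{theorem}

\begin{proof}
It suffices to construct the examples along a subsequence.

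(a) We may assume $c+\dt\le K_0h$. Put $P=4K_0$. Take $L_q=L_j^h=0$, $\Omega_1=h\Z$ and $\Omega_2=h(\Z+\frac12)$. Let $\G(x)=Px$ on $[-1,0]$ and $\G(x)=2Px$ on $[0,1]$, extended by constants. Then $V=\G$. To interpolate $v$ at a midpoint $x$, let $\pi$ be the polynomial of degree less than $p$ which matches $v$ at the $p$ nearest nodes to the left of $x$, and clip the value
\[
\pi(x)+2\big(v(x+h/2)-\pi(x+h/2)\big).
\]
Write $x_m=-mh/2$ and $\zeta=Ph/2\ge2c$, and let $u^n(x_m)$ be the value on the mesh containing $x_m$. We claim that, as long as $n(p+1)h\le1$,
\[
u^n(x_{n-1})=2\zeta-nc,\qquad u^n(x_m)=-m\zeta\quad\text{if }m\ge n\text{ and }x_m\ge-1+nph .
\]
This holds for $n=0$. In the step from $n$ to $n+1$, the nodes with $m\ge n+1$ and $x_m\ge-1+(n+1)ph$ see only affine data and keep their values. At $x_n$ we have $\pi(x)=Px$, and the excess
\[
D=u^n(x_{n-1})-\pi(x_{n-1})=(n+1)\zeta-nc
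\]
is at least $\zeta$. The unclipped value is $u^n(x_{n-1})+D-\zeta$, so it is clipped to $u^n(x_{n-1})$. Subtracting $c$ gives $u^{n+1}(x_n)$ as claimed.

The error at $(x_{n-1},\tau^n)$ is $D\ge n\zeta/2=K_0nh$. Take $n=\lfloor\eta/h\rfloor$ with $\eta=\min(1/(p+1),T/K_0)$. Then $\tau^n\le T$, and the error does not tend to zero.

(b) We may assume $c+\sqrt{\dt}\le K_0h$. Put $P=4K_0$ and $\sigma=1/(2K_0)$. Let $\G$ be smooth away from $0$ and constant near $\pm\infty$, with $\G(x)=2Px$ on $[-1,0]$ and $\G(x)=Px$ on $[0,1]$. For both controls take $L_qV=\sigma^2V_{xx}+f$, where $f=-\sigma^2\G''$ for $x\ne0$ and $f(0)=0$. The function $f$ is smooth. At its concave corner, $\G$ is touched from above by parabolas with arbitrarily negative second derivative. It is thus not a subsolution, and $V\not\equiv\G$.

Let $\Omega_1=h\Z$ and $\Omega_2=(h\Z\setminus\{0\})\cup\{\pm h/2\}$. Let $A_j$ be the three-point approximation of $\sigma^2\partial_{xx}$. Set $f_j^h=-A_j\G$ for $|x|\ge\frac12$, and $f_j^h=0$ otherwise. Conditions \ref{c:mon}--\ref{c:ell} hold. Moreover, $L_j^h\G=0$ except at the three nodes $0\in\Omega_1$ and $\pm h/2\in\Omega_2$, where $-\sigma^2P/h\le L_j^h\G<0$. At these nodes,
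\[
\zeta(x):=c-\dt\,L_j^h\G(x)\in[0,Ph/2].
\]

At common nodes of the two meshes, interpolation is the identity. At the other three, let $\pi$ be the polynomial of degree less than $p$ which matches $v$ at $h,2h,\dots,ph$, and clip the value
\[
\pi(x)+\theta_x\big(\pi(-h)-v(-h)\big),\qquad\theta_x=\frac{\G(x)+\zeta(x)-Px}{Ph}\in\big[-\tfrac12,\tfrac12\big].
\]
For $v=\G$ this value is $\G(x)+\zeta(x)$. It lies between the adjacent values $\G(x\pm h/2)$, so clipping leaves it unchanged. Hence $u_1^n=\G$ and $u_2^n=\G$ imply $u_j^{n+1/2}=\G-\dt\,L_j^h\G$, and so $u_j^{n+1}=\G$. The numerical solution equals $\G$ at all times and does not converge to $V$.
\end{proof}

\section{Conclusions}\label{sec:concl}

The iterated limit of \cite{rf} can be replaced by a single limit, for all equations and all limited interpolants, exactly when $h=o(c+\dt)$. For uniformly parabolic problems and stable second order interpolants, the exact condition is $h=o(c+\sqrt{\dt})$. With the usual timestep $\dt\sim h$, the switching cost can therefore be omitted under uniform ellipticity. It cannot be omitted in general, even for monotone cubic interpolation on uniform meshes.

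The necessity statements for $c>0$ concern classes of interpolants. We have not decided whether the particular interpolant of \cite{fc} converges for degenerate equations with $\dt\sim h$ and a positive cost of size $O(h)$. We have also not treated rates of convergence or boundary conditions.

\appendix
\section{Proof of Lemma \ref{lem:holder}}\label{app}

H\"older estimates for difference operators with rough coefficients are due to Kuo and Trudinger \cite{kt}. Here the matrix $M$ is almost constant on balls of radius $\ell$. This allows a short proof on general meshes, modelled on the growth lemma of Landis \cite{landis}.

\begin{proof}
Write $B_s=B(x_0,s)$, let $N=\sigma_{q_j}\sigma_{q_j}^T$ at $x_0$ and the current time, and set
\[
\Gamma(z)=|N^{-1/2}z|^{-a},\qquad a=d-\tfrac12 .
\]
Then $\tr(ND^2\Gamma)=\frac32a|N^{-1/2}z|^{-a-2}$. On $B_\ell$ we have $M=N+o(1)$ and $\ell|b|=o(1)$. By (\ref{taylor}), there are $\Lambda\ge2K$ and $\kappa_0>0$ such that
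\begin{equation}\label{sub}
A_j[\Gamma(\cdot-y)](x)\ge\kappa_0|x-y|^{-a-2}\qquad\text{for }x\in\Omega_j\cap B_\ell,\quad\Lambda h\le|x-y|\le\ell .
\end{equation}

We claim that there are $\beta\ge6$, $\Lambda'\ge1$ and $\theta\in(0,\frac12]$ such that, for $\Lambda'h\le s\le\ell/\beta$,
\begin{equation}\label{growth}
0\le v\le1\ \text{ and }\ |A_jv|\le\theta s^{-2}\ \text{ on }B_{\beta s}\qquad\Longrightarrow\qquad\osc_{B_s}v\le1-\theta .
\end{equation}
Let $\hat y$ be a measurably chosen nearest node to $y$. Replacing $v$ by $1-v$ if necessary, we may assume that $E=\{y\in B_s:v(\hat y)\ge\frac12\}$ has at least half the volume of $B_s$. Define
\[
U(x)=s^{a-d}\int_E\Gamma(x-y)\,dy .
\]
Since $0<a<d$, we have $U\le C_1$ everywhere and $U\ge2\kappa_1>0$ on $B_s$. We fix $\beta$ so large that $U\le\kappa_1$ outside $B_{\beta s/2}$.

Call a node $x$ \emph{near} if $|x-y|\le\Lambda h$ for some $y\in E$. Take nodes nearest to points spaced at most $h$ apart on the segment from $x$ to $\hat y$. By Condition \ref{c:ell}, they can be linked into a chain of at most $K(\Lambda+2)$ steps, each of weight at least $K^{-1}h^{-2}$. For $\Lambda'$ large, the chain and its stencils lie in $B_{2s}$. Along it, $v\ge0$ and $A_jv\le\theta s^{-2}$ give $v(x_{i+1})\le K^2v(x_i)+K\theta$. Hence $\frac12\le C(v(x)+\theta)$. For small $\theta$, we obtain $v\ge\kappa_2>0$ at all near nodes.

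At the nodes of $B_{\beta s/2}$ which are not near, (\ref{sub}) gives $A_jU\ge\kappa_3s^{-2}$ with $\kappa_3>0$. Put $\kappa=\kappa_2/C_1$, take $\theta<\kappa\min(\kappa_1,\kappa_3)$, and consider
\[
z=v-\kappa(U-\kappa_1)
\]
on the finite set $\Omega_j\cap B_{\beta s}$. It is non-negative at near nodes and outside $B_{\beta s/2}$. At each remaining node, the stencil lies in $B_{\beta s}$ and $A_jz<0$, so the minimum of $z$ is not attained there. Thus $z\ge0$, and $v\ge\kappa\kappa_1\ge\theta$ on $B_s$. This proves (\ref{growth}).

After subtracting a constant from $v$ and rescaling it, (\ref{growth}) gives, for arbitrary $v$,
\[
\osc_{B_s}v\le(1-\theta)\osc_{B_{\beta s}}v+\theta^{-1}s^2\max_{B_\ell}|A_jv| .
\]
Iterating over $s=\beta^{-i}\ell$, and using $\beta^{-2}<1-\theta$, proves the lemma for $s\ge\Lambda'h$, with $\beta^{-\alpha}=1-\theta$. For $h\le s<\Lambda'h$, replace $s$ by $\min(\Lambda'h,\ell)$ and enlarge $C$.
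\end{proof}

\begin{thebibliography}{99}

\bibitem{bj}
G.~Barles and E.R. Jakobsen.
Error bounds for monotone approximation schemes for parabolic Hamilton-Jacobi-Bellman equations.
{\em Mathematics of Computation}, 76:1861--1893, 2007.

\bibitem{bs}
G.~Barles and P.E. Souganidis.
Convergence of approximation schemes for fully nonlinear second order equations.
{\em Asymptotic Analysis}, 4(3):271--283, 1991.

\bibitem{bc}
A.~Basti and F.~Camilli.
Convergence of nonmonotone schemes to viscosity solutions via local comparison.
arXiv:2611.29522, 2026.

\bibitem{bpr}
O.~Bokanowski, A.~Picarelli, and C.~Reisinger.
High-order filtered schemes for time-dependent second order HJB equations.
{\em ESAIM: M2AN}, 52:69--97, 2018.

\bibitem{dj}
K.~Debrabant and E.R. Jakobsen.
Semi-Lagrangian schemes for linear and fully non-linear diffusion equations.
{\em Mathematics of Computation}, 82:1433--1462, 2013.

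\bibitem{drz}
R.~Dumitrescu, C.~Reisinger, and Y.~Zhang.
Approximation schemes for mixed optimal stopping and control problems with nonlinear expectations and jumps.
{\em Applied Mathematics and Optimization}, 83:1387--1429, 2021.

\bibitem{fb}
F.N. Fritsch and J.~Butland.
A method for constructing local monotone piecewise cubic interpolants.
{\em SIAM Journal on Scientific and Statistical Computing}, 5:300--304, 1984.

\bibitem{fc}
F.N. Fritsch and R.E. Carlson.
Monotone piecewise cubic interpolation.
{\em SIAM Journal on Numerical Analysis}, 17:238--246, 1980.

\bibitem{jpr}
E.R. Jakobsen, A.~Picarelli, and C.~Reisinger.
Improved order 1/4 convergence for piecewise constant policy approximation of stochastic control problems.
{\em Electronic Communications in Probability}, 24(59):1--10, 2019.

\bibitem{krylov99}
N.V. Krylov.
Approximating value functions for controlled degenerate diffusion processes by using piece-wise constant policies.
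{\em Electronic Journal of Probability}, 4(2):1--19, 1999.

\bibitem{krylov00}
N.V. Krylov.
On the rate of convergence of finite-difference approximations for Bellman's equations with variable coefficients.
{\em Probability Theory and Related Fields}, 117:1--16, 2000.

\bibitem{kt}
H.-J. Kuo and N.S. Trudinger.
Linear elliptic difference inequalities with random coefficients.
{\em Mathematics of Computation}, 55:37--53, 1990.

\bibitem{landis}
E.M. Landis.
{\em Second Order Equations of Elliptic and Parabolic Type}.
American Mathematical Society, 1998.

\bibitem{rf}
C.~Reisinger and P.A. Forsyth.
Piecewise constant policy approximations to Hamilton-Jacobi-Bellman equations.
{\em Applied Numerical Mathematics}, 103:27--47, 2016. arXiv:1503.05864.

\bibitem{warin}
X.~Warin.
Some non-monotone schemes for time dependent Hamilton-Jacobi-Bellman equations in stochastic control.
{\em Journal of Scientific Computing}, 66:1122--1147, 2016.

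\end{thebibliography}

\end{document}
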